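\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!\tau}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{The Euler Hydrodynamic Limit of ASIP$(q,k)$ from Space--Reversed Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves the Euler hydrodynamic limit of the asymmetric inclusion process ASIP$(q,k)$ for all $q\in(0,1)$ and $k\ge 1/2$. The process is not attractive, its jump rates are exponentially unbounded, and its translation invariant stationary measures are unknown. The limit is the entropy solution of a conservation law with a convex, nonlinear flux. It holds at all times, including after shocks form, for every finite initial mass distribution, and with i.i.d.\ disorder on the bonds.

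The proof combines a duality between the process and its mirror image with a $q$--exponential of a symmetry operator. Unitarity for $SU_q(2)$ shows that the resulting duality function is bounded and is close to an indicator function. This gives a microscopic Hopf--Lax formula, in law, with a logarithmic error.
\end{abstract}

\section{Introduction}

This paper uses stochastic duality to derive a hydrodynamic limit, past the formation of shocks, for an asymmetric particle system which has no monotone coupling. We begin by recalling what is known about such limits.

When space and time are rescaled by the same large factor, the density of a driven particle system on $\Z$ should approach the entropy solution of a scalar conservation law. This is a theorem for \emph{attractive} systems, in which ordered configurations can be coupled so that they stay ordered. Rezakhanlou \cite{Re} treated attractive systems with product invariant measures. Explicit invariant measures were dispensed with in \cite{Se,BGRS1}, and disorder was allowed in \cite{BGRS2}. Without attractiveness the problem is a long--standing one. The relative entropy method \cite{Y} stops at the first shock. Compensated compactness \cite{FT} goes further, but it speeds up a symmetric part of the dynamics. Both methods need the invariant measures.

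None of these methods applies to the asymmetric inclusion process ASIP$(q,k)$, which Carinci, Giardin\`a, Redig and Sasamoto \cite{CGRS} built from $\mathcal{U}_q(\mathfrak{su}(1,1))$. Its particles jump faster onto sites which are already crowded, and this destroys monotonicity. Its rates grow exponentially in the occupation numbers, and no formula is known for its translation invariant stationary measures. Self--duality was used in \cite{CGRS} to compute exponential moments of the current, but these describe large deviations and do not give the typical current. Recently Redig and Wagenaar \cite{RW} obtained hydrodynamic limits for the asymmetric Brownian energy process, a diffusion which arises from ASIP$(q,k)$ when the asymmetry vanishes. As far as we know, the Euler limit of ASIP$(q,k)$ itself has remained open.

Our starting point is the work of Kuan \cite{K} on multi--species ASEP$(q,j)$. There, duality functions are produced by $q$--exponentials of quantum group generators, and a charge--parity symmetry then gives a duality between the process and its \emph{space--reversed} version. The inclusion process has no such particle--hole symmetry. Nevertheless, the space--reversed duality of \cite{K} survives the formal substitution $2j=-2k$. Applying a $q$--exponential to it gives a family of duality functions $D_r$ indexed by $r\in\Z$.

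To see why this helps, let $H_x(\eta)$ count the particles of $\eta$ at or to the left of $x$, and let $G_x(\xi)$ count the particles of $\xi$ at or to the right of $x$. Set
\begin{equation}\label{M}
M(\eta,\xi)=\max_{x\in\Z}\,\bigl(H_x(\eta)+G_x(\xi)\bigr).
\end{equation}
We will show that $D_r(\eta,\xi)$ is close to $1_{M(\eta,\xi)\le r}$. Hence $M$ has nearly the same law whether $\eta$ evolves or $\xi$ evolves. When $\xi$ starts as a large pile of particles on one site, this statement is a Hopf--Lax formula for the height function of $\eta$, which is what a monotone coupling would normally provide. The main difficulty is that $D_r$ is a product of arbitrarily many factors which change sign, so even its boundedness is not evident. That step needs $k\ge1/2$, and \textbf{the range $k<1/2$ is not settled here.}

Dualities given by nested products of $q$--hypergeometric polynomials were found in \cite{CFG,GW,W}, and we do not claim that $D_r$ is new as a duality function. The new ingredients are the bounds on it and their use for hydrodynamics. Reading a duality as a smoothed distribution function goes back to the $q$--Laplace transforms of \cite{BCS}. For ASEP, approximate variational formulas were obtained by coupling in \cite{ACH}.

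Section \ref{Desc} defines the process and states the theorems. Section \ref{Sym} constructs $D_r$, and Section \ref{Bounds} estimates it. Section \ref{Pile} proves a law of large numbers for a pile. Section \ref{Hydro} deduces the hydrodynamic limit.

\section{The Process and the Main Results}\label{Desc}

Fix $q\in(0,1)$ and $k>0$, and write
$$
\tau=q^2,\qquad s=q^{4k},\qquad (z)_n=\prod_{i=0}^{n-1}(1-z\tau^i),\qquad \qb{n}{m}=\frac{(\tau)_n}{(\tau)_m(\tau)_{n-m}} .
$$
Note that $k\ge1/2$ is equivalent to $s\le\tau$, and that $\qb nm\le 1/(\tau)_\infty$. A configuration is a function $\eta:\Z\to\Z_{\ge0}$ with finitely many particles, and $|\eta|$ is the number of particles. Let $\omega=(\omega_x)_{x\in\Z}$ be bond rates with $0<\omega_-\le\omega_x\le\omega_+<\infty$. Throughout, $c$ and $C$ denote positive constants which depend only on $q,k,\omega_\pm$.

\begin{definition}
Set
$$
c^+(a,b)=(1-\tau^a)(\tau^{-b}-s),\qquad c^-(a,b)=\frac{\tau}{s}\,(1-s\tau^a)(\tau^{-b}-1).
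$$
The generator of ASIP$(q,k)$ is $\LL=\sum_x\omega_x\LL^x$, where
$$
\LL^x\phi(\eta)=c^+(\eta_x,\eta_{x+1})\bigl[\phi(\eta-\delta_x+\delta_{x+1})-\phi(\eta)\bigr]+c^-(\eta_x,\eta_{x+1})\bigl[\phi(\eta+\delta_x-\delta_{x+1})-\phi(\eta)\bigr].
$$
The space--reversed process has generator $\tilde\LL=\sum_x\omega_x\tilde\LL^x$. Under $\tilde\LL^x$, a particle of $\xi$ jumps from $x$ to $x+1$ at rate $c^-(\xi_{x+1},\xi_x)$, and from $x+1$ to $x$ at rate $c^+(\xi_{x+1},\xi_x)$.
\end{definition}

We always write $\eta(t)$ for ASIP$(q,k)$ and $\xi(t)$ for the space--reversed process. Observe the following.

\begin{itemize}
\item For constant $\omega$ this is the process of \cite{CGRS}, up to a change of time scale. The rates are bounded once $|\eta|$ is fixed, so the process is well defined.
\item A single particle jumps left at rate $p=(1-\tau)(1-s)/s$ and right at rate $ps$, times the rate of the bond. Thus $\eta$ drifts to the left and $\xi$ drifts to the right.
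\item The process is not attractive. Indeed $c^+(1,1)>c^+(1,0)$, so site $0$ is emptied faster from $\delta_0+\delta_1$ than from the smaller configuration $\delta_0$.
\end{itemize}

Recall that $H_x(\eta)=\sum_{z\le x}\eta_z$ and $G_x(\xi)=\sum_{z\ge x}\xi_z$.

\begin{theorem}\label{Main}
Let $k\ge1/2$, and let the $\omega_x$ be i.i.d.\ (possibly constant). There is a deterministic convex function $\beta:\R\to[0,\infty)$, which vanishes on $(-\infty,0]$, with the following properties.

(a) Let $\eta^N$ be configurations such that $N^{-1}\sum_x\eta^N_x\delta_{x/N}$ converges weakly to a finite measure $\mu$, and let $u_0(x)=\mu(-\infty,x]$. Then for every $t>0$,
$$
\sup_{x\in\R}\Bigl|\frac1N H_{\lfloor Nx\rfloor}\bigl(\eta^N(Nt)\bigr)-u(x,t)\Bigr|\longrightarrow0,
\qquad
u(x,t)=\sup_{y\in\R}\Bigl[u_0(y)-t\beta\Bigl(\frac{y-x}{t}\Bigr)\Bigr],
$$
in probability under the joint law of $\omega$ and the dynamics.

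(b) The flux $J(\rho)=\sup_v(\rho v-\beta(v))$, for $\rho\ge0$, satisfies
$$
\max\Bigl\{\omega_-\,p(1-s)\rho,\ c\rho^2-C\Bigr\}\le J(\rho)\le\frac{\omega_+\,p}{\log(1/\tau)}\bigl(\tau^{-\rho}-1+s(\tau^\rho-1)\bigr).
$$

(c) For every $t_0>0$, the density $\rho=\partial_xu$ is a bounded entropy solution on $t\ge t_0$ of
$$
\partial_t\rho=\partial_xJ(\rho).
$$
If $\mu$ has a bounded density, then $\rho$ is the entropy solution with that initial density.
\end{theorem}

\textbf{Remarks.} No form of local equilibrium is assumed initially. The measure $\mu$ may have atoms, which are macroscopic condensates, and by (c) these dissolve immediately. By (b) the flux is not affine, so the limit does include shocks. For $\omega\equiv1$, the bounds in (b) give $J'(0)=p(1-s)$. We do not obtain a closed formula for $J$.

Theorem \ref{Main} rests on the next result, which holds for each fixed $\omega$.

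\begin{theorem}\label{Approx}
Let $k\ge1/2$. For all initial configurations $\eta,\xi$, all $t\ge0$ and every $1$--Lipschitz function $\phi$,
$$
\Bigl|\E\,\phi\bigl(M(\eta(t),\xi)\bigr)-\E\,\phi\bigl(M(\eta,\xi(t))\bigr)\Bigr|\le C\log\bigl(2+\min(|\eta|,|\xi|)\bigr).
$$
\end{theorem}

\section{From Symmetry to a Family of Dualities}\label{Sym}

The construction has three steps, all valid for every $k>0$.
\begin{itemize}
\item Find one function $D$ with $\LL D(\cdot,\xi)(\eta)=\tilde\LL D(\eta,\cdot)(\xi)$.
\item Find an operator which removes particles and commutes with the dynamics.
\item Apply a generating function of the powers of this operator to $D$.
\end{itemize}
Every function below is bounded once the particle numbers are fixed. Identities between generators therefore pass to the semigroups.

\subsection{Space--reversed duality}

Let $Z_x=\tau^{-H_x(\eta)}$ and
$$
D(\eta,\xi)=\prod_{x}\frac{1}{(s)_{\xi_x}}\prod_{i=0}^{\xi_x-1}\bigl(Z_x-s\tau^iZ_{x-1}\bigr).
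$$
Up to a reflection and a conserved factor, this is the single--species case of Theorem 2.5(b) of \cite{K} with $2j$ replaced by $-2k$. We check the duality directly.

\begin{proposition}\label{Dual}
For every $x$, we have $\LL^xD(\cdot,\xi)(\eta)=\tilde\LL^xD(\eta,\cdot)(\xi)$.
\end{proposition}

\begin{proof}
Only the factors at $x$ and $x+1$ are affected. Let $n=\xi_x$ and $m=\xi_{x+1}$, and put
$$
\alpha=s\tau^{n-1},\qquad\gamma=s\tau^{m-1},\qquad y=Z_{x-1}/Z_x,\qquad w=Z_{x+1}/Z_x .
$$
A right jump of $\eta$ has rate $c^+=(1-y)(w-s)$ and multiplies $Z_x$ by $\tau$. A left jump has rate $c^-=(\tau/s)(1-sy)(w-1)$ and divides $Z_x$ by $\tau$. Treating the $Z$'s as indeterminates, the products telescope to give
\begin{align*}
\frac{\LL^xD}{D}&=\frac{\tau^n(1-y)(1-sy/\tau)}{1-\alpha y}\,(w-\tau\gamma)+\frac{(w-1)(w-s/\tau)}{\alpha(w-\gamma)}\,(1-\tau\alpha y)-c^+-c^-,\\
\frac{\tilde\LL^xD}{D}&=\frac{P}{1-\alpha y}\,(w-\tau\gamma)+\frac{P'}{w-\gamma}\,(1-\tau\alpha y)-c^-(m,n)-c^+(m,n),
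\end{align*}
where $P=(1-\alpha)(1-\tau^n)/\alpha$ and $P'=(1-\gamma)(1-\tau^m)\tau^{-n}$. The two fractions in the first line equal
$$
\frac{P}{1-\alpha y}+1-\frac1\alpha+\frac\tau s-y
\qquad\text{and}\qquad
\frac{P'}{w-\gamma}+\frac{w+\gamma-1-s/\tau}{\alpha}.
$$
So the singular parts of the two lines agree. What is left of the first line is
$$
\Bigl(1-\frac1\alpha+\frac\tau s-y\Bigr)(w-\tau\gamma)+\Bigl(w+\gamma-1-\frac s\tau\Bigr)\Bigl(\frac1\alpha-\tau y\Bigr)-c^+-c^-.
$$
Here the coefficients of $yw$, $y$ and $w$ all vanish. The constant term is
$$
-(1-\tau\gamma)\Bigl(\frac1\alpha-\frac\tau s\Bigr)-\Bigl(1-\frac{\tau\gamma}{s}\Bigr)\Bigl(\frac{s}{\tau\alpha}-s\Bigr)=-c^-(m,n)-c^+(m,n).\qedhere
$$
\end{proof}

\subsection{The symmetry operator}

The next operator is the lowering generator of $\mathcal{U}_q(\mathfrak{su}(1,1))$ after the ground state transformation, up to normalization:
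$$
F\phi(\eta)=\sum_x\tau^{H_{x-1}(\eta)}(1-\tau^{\eta_x})\,\phi(\eta-\delta_x).
$$

\begin{proposition}\label{F}
$F$ commutes with every $\LL^x$.
\end{proposition}

\begin{proof}
The terms of $F$ at sites other than $x,x+1$ clearly commute with $\LL^x$. So it suffices to consider two sites with occupations $(a,b)$. Put $y=\tau^a$, $w=\tau^{-b}$ and $c^{\rm tot}=c^++c^-$. The coefficients of $\phi(a-2,b+1)$ and $\phi(a+1,b-2)$ in $\LL^xF\phi$ and $F\LL^x\phi$ agree because
$$
c^+(a,b)(1-\tau^{a-1})=(1-\tau^a)c^+(a-1,b),\qquad \tau c^-(a,b)(1-\tau^{b-1})=(1-\tau^b)c^-(a,b-1).
$$
After division by $1-y$, equality of the coefficients of $\phi(a-1,b)$ reads
$$
\frac y\tau(w-s)\Bigl(1-\frac\tau w\Bigr)-y\Bigl(1-\frac1w\Bigr)(\tau w-s)=c^{\rm tot}(a,b)-c^{\rm tot}(a-1,b).
$$
Both sides equal $y(\tau^{-1}-1)((1+\tau)w-s-\tau)$. The last coefficient, that of $\phi(a,b-1)$, agrees because $F1=1-\tau^{a+b}$ is conserved, so that both operators annihilate constants.
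\end{proof}

Number the $n$ particles of $\eta$ from left to right. Then $F$ removes the $i$th particle with weight $(1-\tau)\tau^{i-1}$. Hence $F^{n-j}$, normalized, is the Markov kernel which keeps a $j$--element subset $I$ of the particles with probability proportional to $\prod_{i\in I}\tau^{-i}$. Call this \emph{thinning}. Thinning commutes with the dynamics. It keeps exactly the $j$ rightmost particles with probability $1/\qb nj\ge(\tau)_\infty$. The mirror statements hold for $\xi$, whose particles we number from right to left.

\subsection{The functions $D_r$}

Let $\xi_I$ consist of the particles of $\xi$ with numbers in $I$. For $r\in\Z$ define
$$
D_r(\eta,\xi)=\sum_{I\subseteq\{1,\ldots,|\xi|\}}\Bigl(\prod_{i\in I}-\tau^{r+1-i}\Bigr)D(\eta,\xi_I).
$$
The terms with a given $|I|$ form a conserved multiple of a thinning of $D$. By Propositions \ref{Dual} and \ref{F},
\begin{equation}\label{DrDual}
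\E D_r(\eta(t),\xi)=\E D_r(\eta,\xi(t)).
\end{equation}
The sum over $I$ factors over the sites. If $\xi_x=b$, then the sum of $\prod\tau^{-i}$ over the $n$--element sets of particles at $x$ is $\tau^{-nG_x+n(n-1)/2}\qb bn$. Therefore
\begin{equation}\label{Product}
D_r(\eta,\xi)=\prod_xf_s(\eta_x,\xi_x,v_x),\qquad v_x=r-H_x(\eta)-G_x(\xi),
\end{equation}
where
\begin{equation}\label{f}
f_s(a,b,v)=\sum_{n=0}^b(-1)^n\tau^{n(n+1)/2+nv}\qb bn\frac{(s\tau^a)_n}{(s)_n}.
\end{equation}

\section{Bounds on the Duality Function}\label{Bounds}

From now on $k\ge1/2$, except in Section \ref{Small}.

\begin{proposition}\label{Site}
Let $a,b\ge0$ and $v\ge-b$ be integers.

(a) If $v+a<0$, then $f_s(a,b,v)=0$.

(b) If $v+a\ge0$, then $|f_s(a,b,v)|\le\sqrt{(\tau)_{v+b}/(\tau)_{v+a}}$.

(c) If $v\le0$, then $|f_s(a,b,v)|\le C\tau^{-v}$. If $v\ge0$, then $|f_s(a,b,v)-1|\le C\tau^v$.
\end{proposition}

The second claim in (c) is immediate from \eqref{f}. The other claims are proved in the next two subsections.

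\subsection{$k=1/2$}

Here $s=\tau$, and the last fraction in \eqref{f} is $\qb{a+n}{n}=\sum_i\tau^{i^2}\qb ai\qb ni$. Insert this into \eqref{f} and sum over $n$ by the $q$--binomial theorem. The result is
\begin{equation}\label{f2}
f_\tau(a,b,v)=\sum_{i=0}^{\min(a,b)}(-1)^i\tau^{i(i+1)/2+i(v+i)}\qb ai\qb bi\,(\tau^{v+i+1})_{b-i}.
\end{equation}
Since $v+b\ge0$, the last factor vanishes when $v+i<0$. Otherwise it equals $(\tau)_{v+b}/(\tau)_{v+i}\le1$. This proves (a). It also bounds the sum by $(\tau)_\infty^{-2}\sum_{i\ge-v}\tau^{i}$ when $v\le0$, which proves (c).

Part (b) expresses the fact that \eqref{f2} is a matrix element of a unitary corepresentation of $SU_q(2)$; see \cite{Ko}. Here is a direct argument. On $\ell^2(\Z_{\ge0})$, define
$$
A|e\rangle=\sqrt{1-\tau^e}\,|e-1\rangle,\qquad Q|e\rangle=q^e|e\rangle .
$$
Then $AQ=qQA$, $QA^*=qA^*Q$, $A^*A=1-Q^2$ and $AA^*=1-\tau Q^2$. These relations show that
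$$
U=\begin{pmatrix}U_{11}&U_{12}\\U_{21}&U_{22}\end{pmatrix}=\begin{pmatrix}A&-qQ\\Q&A^*\end{pmatrix}
$$
is an isometry of $\mathbb{C}^2\otimes\ell^2$. Let $L=a+b$. Multiplying $L$ copies of $U$, one for each factor of $\mathbb{C}^2$, gives an isometry of $(\mathbb{C}^2)^{\otimes L}\otimes\ell^2$. Its entries are $U_{i_1j_1}\cdots U_{i_Lj_L}$.

Consider words $\mathbf j$ with $a$ ones and $b$ twos. Let $\sigma_{\mathbf j}=q^{d(\mathbf j)}$, where $d(\mathbf j)$ is the number of pairs in which a $1$ precedes a $2$. For such a word $\mathbf i$, set
$$
T_{\mathbf i}=\sum_{\mathbf j}\sigma_{\mathbf j}\,U_{i_1j_1}\cdots U_{i_Lj_L}.
$$
The relations above give
$$
U_{11}U_{21}=qU_{21}U_{11},\qquad U_{12}U_{22}=qU_{22}U_{12},\qquad qU_{11}U_{22}+U_{12}U_{21}=q\,(qU_{21}U_{12}+U_{22}U_{11}).
$$
So replacing adjacent letters $21$ by $12$ in $\mathbf i$ multiplies $T_{\mathbf i}$ by $q$. Hence $T_{\mathbf i}=\sigma_{\mathbf i}T$, where $T$ corresponds to the word $2\cdots21\cdots1$. Applying the isometry to $\sigma\otimes\psi$ gives $\|\sigma\|\,\|T\psi\|\le\|\sigma\|\,\|\psi\|$. Thus $\|T\|\le1$.

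To compute $T$, group the words $\mathbf j$ by the number $i$ of ones among their first $b$ letters. The last $a$ letters then contain $i$ twos, and the pairs between the two blocks contribute $q^{i^2}$. Within a block, each pair counted by $d$ contributes $q$ through $\sigma_{\mathbf j}$, and another $q$ when the operators are reordered. Therefore
$$
T=\sum_i(-1)^iq^{i^2+i}\qb ai\qb bi\,(A^*)^{b-i}Q^{2i}A^{a-i}.
$$
Comparing with \eqref{f2},
$$
\langle v+b|\,T\,|v+a\rangle=\sqrt{(\tau)_{v+a}/(\tau)_{v+b}}\;f_\tau(a,b,v).
$$
The left side has modulus at most $1$, which proves (b).

\subsection{$k>1/2$}

The $q$--Vandermonde identity states that $(\alpha\gamma)_a=\sum_j\qb aj\alpha^j(\alpha)_{a-j}(\gamma)_j$. Taking $\alpha=s/\tau$ and $\gamma=\tau^{n+1}$ gives
$$
\frac{(s\tau^a)_n}{(s)_n}=\frac{(s\tau^n)_a}{(s)_a}=\sum_{j=0}^aw_j\qb{j+n}{n},\qquad
w_j=\qb aj\frac{(s/\tau)^j(s/\tau)_{a-j}(\tau)_j}{(s)_a}.
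$$
The weights $w_j$ are nonnegative because $s\le\tau$. Setting $n=0$ shows that they sum to $1$. Hence
$$
f_s(a,b,v)=\sum_{j=0}^aw_j\,f_\tau(j,b,v).
$$
Parts (a) and (c) follow from the case $k=1/2$. So does (b), since the terms with $v+j<0$ vanish and $(\tau)_{v+j}\ge(\tau)_{v+a}$ for the others. This completes the proof of Proposition \ref{Site}.

\subsection{Approximate duality}

Write $M=M(\eta,\xi)$, and define
$$
S(\eta,\xi)=\sum_{x:\,\xi_x>0}\tau^{M-H_x(\eta)-G_x(\xi)}.
$$
The next proposition will imply Theorem \ref{Approx}.

\begin{proposition}\label{Fine}
For every $1$--Lipschitz $\phi$,
$$
\bigl|\E\phi(M(\eta(t),\xi))-\E\phi(M(\eta,\xi(t)))\bigr|\le C\,\E\log\bigl(2+S(\eta(t),\xi)\bigr)+C\,\E\log\bigl(2+S(\eta,\xi(t))\bigr).
$$
\end{proposition}

\begin{proof}
Fix $r\ge|\eta|$ and put $e_x=r-H_x(\eta)-G_{x+1}(\xi)$. Then
$$
v_x+\xi_x=e_x,\qquad v_x+\eta_x=e_{x-1},
$$
and $e_x=r-|\eta|\ge0$ for large $x$. If some $e_x$ is negative, then there is a site with $e_{x-1}<0\le e_x$. In that case $D_r=0$ by Proposition \ref{Site}(a), and also $r<M$.

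Suppose instead that every $e_x$ is nonnegative. The bounds of Proposition \ref{Site}(b) then telescope in \eqref{Product}:
$$
|D_r|\le\prod_x\sqrt{\frac{(\tau)_{e_x}}{(\tau)_{e_{x-1}}}}=\sqrt{\frac{(\tau)_{r-|\eta|}}{(\tau)_{r-|\xi|}}}\le(\tau)_\infty^{-1/2}.
$$
If $r<M$, use Proposition \ref{Site}(c) at one site where $v_x=r-M$, and use (b) at the other sites. Dropping one factor from the telescoping product changes it by at most a constant, so $|D_r|\le C\tau^{M-r}$.

If $r\ge M$, then every $v_x$ is nonnegative, and the factors with $\xi_x=0$ equal $1$. Part (c) gives $|D_r-1|\le\exp(C\tau^{r-M}S)-1$. Since $D_r$ is bounded, $|D_r-1|\le C\min(1,\tau^{r-M}S)$. Summing over $r$,
\begin{equation}\label{Indicator}
\sum_{r\ge|\eta|}\bigl|D_r(\eta,\xi)-1_{M\le r}\bigr|\le C\log\bigl(2+S(\eta,\xi)\bigr).
\end{equation}
Now $M\ge|\eta|$, so
$$
\phi(M)=\phi(|\eta|)+\sum_{r\ge|\eta|}\bigl(\phi(r+1)-\phi(r)\bigr)(1-1_{M\le r}).
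$$
Replace $1_{M\le r}$ by $D_r$ in this formula. The new series converges uniformly for fixed particle numbers, so it is a duality function by \eqref{DrDual}. By \eqref{Indicator}, it differs from $\phi(M)$ by at most $C\log(2+S)$.
\end{proof}

Each term of $S$ is at most $1$, so $S\le|\xi|$. Moreover, $G_x$ takes distinct values at the sites with $\xi_x>0$. So the sites which share one value of $H_x$ contribute at most $1/(1-\tau)$ in total. This gives
\begin{equation}\label{S1}
S(\eta,\xi)\le\frac{1+\#\{y:\eta_y>0\}}{1-\tau},
\end{equation}
and Theorem \ref{Approx} follows. Applying the same argument only to the right of $z$ gives, for $x\le z$,
\begin{equation}\label{S2}
S(\eta,\xi)\le\sum_{y<x}\xi_y+(z-x+1)+\frac{1+\sum_{y>z}\eta_y}{1-\tau}.
\end{equation}

\subsection{$k<1/2$}\label{Small}

The following example shows that some restriction on $k$ is needed for this method. Let $\eta=\xi$ have one particle on each of $L$ consecutive sites, and take $r=L$. Then $v_x=-1$ at each of these sites, and
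$$
D_r(\eta,\xi)=\Bigl(-\frac{s(1-\tau)}{1-s}\Bigr)^L.
$$
This is unbounded in $L$ when $s(2-\tau)>1$. For any $k<1/2$, that inequality holds once $q$ is close to $1$.

\section{Law of Large Numbers for a Pile}\label{Pile}

Define
\begin{align*}
b_n(x,z;t)&=\text{the number of particles of $\xi(t)$ at sites $<z$, when }\xi(0)=n\delta_x,\\
b^*_n(x,z;t)&=\text{the number of particles of $\eta(t)$ at sites $>x$, when }\eta(0)=n\delta_z.
\end{align*}
Each counts the particles which have failed to cover the distance between $x$ and $z$. Until Section \ref{LLN}, the rates $\omega$ are fixed.

\subsection{Reversible measures and tail bounds}

Thinning turns a pile into a smaller pile and commutes with the dynamics. So $b^*_n$ is stochastically increasing in $n$. Thinning down to $j$ particles keeps the $j$ rightmost ones with probability at least $(\tau)_\infty$, and therefore
\begin{equation}\label{Thin}
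\PP\bigl(b^*_n(x,z;t)\ge j\bigr)\le(\tau)_\infty^{-1}\,\PP\bigl(b^*_j(x,z;t)=j\bigr).
\end{equation}
By reflection, the same statements hold for $b_n$. Let $B(x,z;t)$ be the stochastically increasing limit of $b_n(x,z;t)$ as $n\to\infty$. It is stochastically increasing in $z$.

\begin{lemma}\label{Tail}
For all $n$, $x$ and $t>0$, we have $\E b_n(x,x;t)\le C$ and $\E b_n(x,x+1;t)\le C/t$. The same bounds hold for $b_n^*$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $b_n^*$. Work on configurations with $j$ particles. Detailed balance holds for the infinite measure
$$
\pi(\eta)=\prod_xs^{x\eta_x}\frac{(s)_{\eta_x}}{(\tau)_{\eta_x}}.
$$
It also holds for the auxiliary generator $\hat\LL$ with right and left rates
$$
\hat c^+(a,b)=s(1-\tau^a)(1-s\tau^b)q^{-b-1},\qquad\hat c^-(a,b)=(1-s\tau^a)(1-\tau^b)q^{-b}.
$$
Since $c^-\ge\hat c^-$, the Dirichlet form of $\LL$ is at least $\omega_-$ times that of $\hat\LL$.

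Let $\hat R$ and $\hat L$ be the total right and left rates of $\hat\LL$ in a configuration. We have
$$
\hat c^+(a,b)-\frac sq\,\hat c^-(a,b)=\frac{s(1-s)}{q}\cdot\frac{q^{2b}-q^{2a}}{q^b}\le\frac{2s(1-s)}{q}\,(q^b-q^a).
$$
The right side telescopes to zero when summed over the bonds. Hence $\hat R\le(s/q)\hat L\le q\hat L$. Also $\hat L\ge(1-s)(1-\tau)\sum_{x:\eta_x>0}q^{-\eta_x}\ge cj$.

Put $\theta=q^{-1/2}$ and $\psi(\eta)=\theta^{\sum_xx\eta_x}$. Then
$$
\hat\LL\psi/\psi=(\theta-1)\hat R-(1-\theta^{-1})\hat L\le-(1-\theta^{-1})^2\hat L\le-cj.
$$
For finitely supported $g$, sum the elementary inequality
$$
(g(\eta)-g(\eta'))^2\ge\Bigl(\frac{g(\eta)^2}{\psi(\eta)}-\frac{g(\eta')^2}{\psi(\eta')}\Bigr)(\psi(\eta)-\psi(\eta'))
$$
over the transitions of $\hat\LL$. This gives $\langle g,-\hat\LL g\rangle_\pi\ge cj\|g\|_\pi^2$. Consequently $\|e^{t\LL}\|\le e^{-cjt}$ on $\ell^2(\pi)$.

Let $\mathcal A$ be the set of $j$--particle configurations supported on $(x,\infty)$. The $q$--binomial theorem gives
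$$
\prod_{y\ge0}\sum_{a\ge0}\frac{(s)_a}{(\tau)_a}(s^y\zeta)^a=\prod_{y\ge0}\frac{(s^{y+1}\zeta)_\infty}{(s^y\zeta)_\infty}=\sum_{j\ge0}\frac{\zeta^j}{(\tau)_j}.
$$
Thus $\pi(\mathcal A)=s^{j(x+1)}/(\tau)_j$. By Cauchy--Schwarz,
$$
\PP\bigl(b^*_j(x,z;t)=j\bigr)\le e^{-cjt}\sqrt{\pi(\mathcal A)/\pi(j\delta_z)}\le Cs^{j(x+1-z)/2}e^{-cjt}.
$$
Take $z=x$ or $z=x+1$, insert this into \eqref{Thin}, and sum over $j\ge1$.
\end{proof}

\subsection{Subadditivity}

Write $X\preceq_eY$ if $\E\phi(X)\le\E\phi(Y)+e$ for every nondecreasing $1$--Lipschitz $\phi$. Errors add when such relations are composed. The relation is preserved when an independent variable is added to both sides. In the next lemma, the summands are independent.

\begin{lemma}\label{Sub}
(a) $b_n(x,z;t)\preceq_Cb^*_n(x,z;t)$ and $b^*_n(x,z;t)\preceq_Cb_n(x,z;t)$.

(b) Let $x_0\le x_1\le\cdots\le x_l$ have gaps at most $Y$, and let $t_1,\ldots,t_l>0$. Then
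$$
B(x_0,x_l;t_1+\cdots+t_l)\ \preceq_{\,Cl\log(2+Y)}\ \sum_{i=1}^lB(x_{i-1},x_i;t_i).
$$
\end{lemma}

\begin{proof}
Start from $\eta=n\delta_z$ and $\xi=n\delta_x$. Then
$$
M(\eta(t),\xi)=2n-b^*_n(x,z;t),\qquad M(\eta,\xi(t))=2n-b_n(x,z;t).
$$
In both cases $S\le2/(1-\tau)$, so Proposition \ref{Fine} gives (a).

Now let $x\le y\le z$, and run $\eta$ and $\xi$ independently. Evaluating \eqref{M} at $y$ gives
$$
2n-M(\eta(t'),\xi(t))\le b_n^*(y,z;t')+b_n(x,y;t).
$$
Apply Proposition \ref{Fine} with initial configurations $\eta(t')$ and $\xi$, and average over $\eta(t')$. We have $S(\eta(t'+t),\xi)\le1$. By \eqref{S2} and Lemma \ref{Tail}, $\E S(\eta(t'),\xi(t))\le C+z-x$. Jensen's inequality and part (a) now give
$$
b_n(x,z;t+t')\ \preceq_{\,C\log(2+z-x)}\ b_n(x,y;t)+b_n(y,z;t').
$$
The error does not depend on $n$, so monotone convergence gives the same relation for $B$.

For (b), split the list of $l$ pieces into two halves as evenly as possible, and repeat. The lists which occur with length in $(2^m,2^{m+1}]$ are disjoint, so there are at most $l2^{-m}$ of them. The total error is at most
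$$
\sum_{m\ge0}l2^{-m}\,C\log(2+2^{m+1}Y)\le Cl\log(2+Y).\qedhere
$$
\end{proof}

Taking $y$ pieces of length one and duration $t/y$, and using Lemma \ref{Tail}, we obtain
\begin{equation}\label{Apriori}
\E B(x,x+y;t)\le Cy(1+y/t),\qquad y\ge1.
\end{equation}

\subsection{The limit}\label{LLN}

From now on the $\omega_x$ are i.i.d., and expectations include the average over $\omega$. The law of $B(x,x+y;t)$ then does not depend on $x$. The argument below is a version of the Kesten--Hammersley argument for subadditivity in law \cite{H}.

\begin{proposition}\label{Limit}
There is a convex function $\beta\ge0$, with $\beta(v)=0$ for $v\le0$ and $\beta(v)\le Cv(1+v)$ for $v>0$, such that
$$
B(0,y_t;t)/t\longrightarrow\beta(v)\quad\text{in }L^1\qquad\text{whenever }t\to\infty\text{ and }y_t/t\to v.
$$
\end{proposition}

\begin{proof}
For $v>0$, set $X_v(t)=B(0,\lceil vt\rceil;t)$ and $\beta(v)=\liminf_{t\to\infty}\E X_v(t)/t$. The bound on $\beta$ follows from \eqref{Apriori}.

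Fix $T$ and let $Y=\lceil vT\rceil$. Write $t=(l-1)T+T'$ with $T\le T'<2T$. By monotonicity in the endpoint and Lemma \ref{Sub}(b), $X_v(t)$ is bounded, with error $Cl\log(2+2Y)$, by
$$
\sum_{i=1}^{l-1}B\bigl((i-1)Y,iY;T\bigr)
$$
plus one last term. The mean of that term is bounded in $t$, by \eqref{Apriori}. The summands are independent given $\omega$, and $\omega$ is i.i.d., so they form a stationary ergodic sequence. The $L^1$ ergodic theorem gives
$$
\limsup_{t\to\infty}\ \E\Bigl(\frac{X_v(t)}{t}-\frac{\E X_v(T)}{T}\Bigr)_+\le\frac{C\log(2+2Y)}{T}.
$$
Let $T\to\infty$ along a sequence which attains the $\liminf$. This shows that $\E(X_v(t)/t-\beta(v))_+\to0$. Together with the definition of $\beta(v)$, it gives convergence in $L^1$.

Lemma \ref{Sub}(b) with two pieces, of durations $\lambda t$ and $(1-\lambda)t$, shows that $\beta$ is convex on $(0,\infty)$. Also $\beta\ge0$ and $\beta(0+)=0$. So its extension by zero is convex and continuous on $\R$. General sequences $y_t$ are handled by monotonicity in the endpoint and continuity of $\beta$.
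\end{proof}

\section{Hydrodynamic Limit and Flux}\label{Hydro}

\subsection{The flux}

We first prove Theorem \ref{Main}(b). The bound $\beta(v)\le Cv(1+v)$ gives $J(\rho)\ge c\rho^2-C$. For the other two bounds, a direct computation gives
$$
\LL Z_x=\omega_x\bigl[p(Z_{x+1}-Z_x)+ps(Z_{x-1}-Z_x)\bigr].
$$
Let $R_t$ be the random walk with these rates, started at $x$. For fixed $\omega$ it follows that
\begin{equation}\label{Walk}
\E\,\tau^{b^*_n(x,z;t)}=\tau^n+(1-\tau^n)\,\PP(R_t\ge z).
\end{equation}
Put $g(\alpha)=p(e^\alpha-1)+ps(e^{-\alpha}-1)$. For $\alpha\ge0$, the exponential Markov inequality gives
$$
\PP(R_t\ge z)\le e^{\omega_+g(\alpha)t-\alpha(z-x)}.
$$
Take $\alpha=\rho\log(1/\tau)$, apply Jensen's inequality in \eqref{Walk}, and let $n\to\infty$. By Lemma \ref{Sub}(a) and Proposition \ref{Limit},
$$
\beta(v)\ge\rho v-\frac{\omega_+g(\alpha)}{\log(1/\tau)}.
$$
This is the upper bound on $J$. It also shows that $\beta$ is superlinear as $v\to+\infty$.

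Next, \eqref{Walk} with $n=1$ gives $\PP(b_1^*=1)=\PP(R_t<z)$. For small $\alpha>0$ we have $g(-\alpha)<0$, so this probability is at most $e^{\omega_-g(-\alpha)t+\alpha(z-x)}$. If $z-x=\lceil vt\rceil$ with $0<v<\omega_-p(1-s)$, the bound tends to zero for a suitable $\alpha$. By \eqref{Thin}, $b^*_n=0$ with probability tending to one, uniformly in $n$. Lemma \ref{Sub}(a), applied to $\phi(\cdot)=\min(\cdot,t)$, then gives $\beta(v)=0$. Hence $J(\rho)\ge\omega_-p(1-s)\rho$.

\subsection{The Hopf--Lax formula}

We now prove Theorem \ref{Main}(a). Fix $x$ and $t>0$, and let $X=\lfloor Nx\rfloor$. Apply Theorem \ref{Approx} to $\eta^N$ and $\xi=n\delta_X$, with $n\ge|\eta^N|$. Then
\begin{align*}
M(\eta^N(Nt),\xi)-n&=H_X(\eta^N(Nt)),\\
M(\eta^N,\xi(Nt))-n&=V:=\max_{y\in\Z}\bigl[H_y(\eta^N)-b_n(X,y;Nt)\bigr].
\end{align*}
So these two variables, divided by $N$, have expectations within $O(N^{-1}\log N)$ of each other against every $1$--Lipschitz function. This holds uniformly in $n$.

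Fix $\varepsilon>0$ and put $\Lambda(y)=t\beta((y-x)/t)$. Choose continuity points $y_0<\cdots<y_l$ of $u_0$ such that:
\begin{itemize}
\item $y_0<x$ and $u_0(y_l)\ge\mu(\R)-\varepsilon$;
\item $\Lambda(y_{i+1})-\Lambda(y_i)\le\varepsilon$ for every $i$;
\item $u_0(y_i)-\Lambda(y_i)\ge u(x,t)-\varepsilon$ for some $i$.
\end{itemize}
The last condition can be met because $u_0$ is right--continuous and $\Lambda$ is continuous. Let $Y_i=\lfloor Ny_i\rfloor$. By Proposition \ref{Limit}, we can choose $n=n(N)$ so large that $b_n(X,Y_i;Nt)/N\to\Lambda(y_i)$ in probability for every $i$.

Both $H_y$ and $b_n(X,y;Nt)$ are nondecreasing in $y$. Abbreviate $H_i=H_{Y_i}(\eta^N)$ and $\bar b_i=b_n(X,Y_i;Nt)$. Then
$$
\max_i\,(H_i-\bar b_i)\le V\le\max\Bigl\{H_0,\ \max_{i<l}\,(H_{i+1}-\bar b_i),\ |\eta^N|-\bar b_l\Bigr\}.
$$
After division by $N$, both outer expressions converge in probability to numbers within $\varepsilon$ of $u(x,t)$. Now test against the function $\min\{1,\operatorname{dist}(\cdot,[u-\varepsilon,u+\varepsilon])\}$, where $u=u(x,t)$. Since $\varepsilon$ is arbitrary, $H_X(\eta^N(Nt))/N\to u(x,t)$ in probability.

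Because $u_0$ is bounded and $\beta$ is superlinear, the supremum defining $u(x,t)$ can be restricted to a bounded range of $y-x\ge0$. So $u(\cdot,t)$ is nondecreasing and Lipschitz, with limits $0$ and $\mu(\R)$ at $\mp\infty$. The height functions are nondecreasing in $x$, so the convergence is uniform in $x$.

\subsection{The conservation law}

Finally we prove Theorem \ref{Main}(c). Extend $J$ by $J(\rho)=\rho^2$ for $\rho<0$. The extension is finite, convex and superlinear, and its Legendre transform equals $\beta$ on $[0,\infty)$. Since $u_0$ is nondecreasing, only $y\ge x$ matters in the formula for $u$. Thus $u$ is given by the Hopf--Lax formula for
$$
\partial_tu=J(\partial_xu).
$$
We use two standard facts. For a convex superlinear Hamiltonian and bounded Lipschitz initial data, the Hopf--Lax formula gives the viscosity solution \cite[Section 10.3]{E}. In one dimension, the spatial derivative of the viscosity solution is the entropy solution of the corresponding conservation law \cite{KR}. These facts prove (c) when $\mu$ has a bounded density. In general, apply them to the bounded Lipschitz function $u(\cdot,t_0)$, and use the semigroup property of the Hopf--Lax formula. This completes the proof of Theorem \ref{Main}.

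\end{document}
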